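\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{props}[thm]{Properties}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{quest}{Question}

\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\F{\mathbb F}
\newcommand\Tr{\operatorname{Tr}}

\begin{document}

\title[Multiples with prescribed period length]
{Construction of multiples of a quadratic irrational with prescribed period length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d$ be a positive integer that is not a square. Gawron and Kobos proved that
the sequence of period lengths of the continued fractions of $n\sqrt d$ has
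infinitely many limit points. We determine all of them. Every positive even
integer is a limit point. The odd integers are all limit points if
$x^2-dy^2=-1$ is solvable, and never occur otherwise. The same dichotomy holds
for the multiples of any real quadratic irrational. We also show that each even
length occurs for infinitely many $n$ in every arithmetic progression, and that
the number of $n\le N$ for which it occurs exceeds every power of $\log N$ but is
$N^{o(1)}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By Lagrange's theorem, each of the numbers $\sqrt d,2\sqrt d,3\sqrt d,\dots$ has
an eventually periodic continued fraction. These numbers all lie in one field,
yet the lengths of their periods vary erratically. Short periods become rare,
but they do not die out. In $\Q(\sqrt2)$, for instance, one finds
\begin{align*}
5\sqrt2&=[7;\overline{14}],\\
35\sqrt2&=[49;\overline{2,98}],\\
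39005\sqrt2&=[55161;\overline{2,2,110322}],\\
1155\sqrt2&=[1633;\overline{2,2,2,3266}].
\end{align*}
Can this list be continued through all lengths? Does each length return
infinitely often? And what happens in other fields?

When the field is allowed to vary, the answer is known: Friesen \cite{friesen}
showed that every length occurs for $\sqrt D$ with infinitely many squarefree
$D$. Schinzel \cite{schinzel} studied the polynomials $f$ for which the period of
$\sqrt{f(n)}$ stays bounded. In a fixed field, Wilson \cite{wilson}, McMullen
\cite{mcmullen} and Mercat \cite{mercat} constructed long periods with bounded
partial quotients. Aka and Shapira \cite{as} studied the statistics of the
periods of multiples of a quadratic irrational, and noted that solutions of the
negative Pell equation give multiples of period one. Gawron and Kobos \cite{gk}
introduced the set $A_d$ of lengths that occur for infinitely many multiples of
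$\sqrt d$, and proved that it is infinite. This leaves open which integers it
contains.

We determine $A_d$ for every $d$. The construction is elementary and explicit.

\subsection{Continued fractions}

We write
\[
[a_0;a_1,a_2,\dots]=a_0+\cfrac1{a_1+\cfrac1{a_2+\cdots}},
\]
and a bar marks a block that repeats forever. For a real quadratic irrational
$\alpha$, let $\ell(\alpha)$ be the length of the shortest eventual period, and
put
\[
A(\alpha)=\{k\ge1:\ \ell(n\alpha)=k\text{ for infinitely many integers }n\ge1\}.
\]
Throughout, $d$ and $D$ denote positive integers that are not squares, and
$A_d=A(\sqrt d)$.

\begin{define}
A palindromic word $P$ of positive integers, possibly empty, is a
\emph{pattern} of a real number $\theta$ if $\theta=[a;\overline{P,2a}]$ for some
integer $a\ge1$.
\end{define}

The period displayed in this definition need not be the shortest one. Thus, if
$P$ is a pattern of $\theta$, so are the words $(P,2a,P)$, $(P,2a,P,2a,P)$, and so
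on.

We use three classical facts, for which see \cite{perron}.
\begin{itemize}
\item The number $\sqrt D$ has a pattern with $\ell(\sqrt D)-1$ letters, and all
its partial quotients are at most $2\sqrt D$.
\item One has $\ell(b\pm\alpha)=\ell(\alpha)$ for every $b\in\Z$.
\item The equation $x^2-dy^2=1$ has a solution in positive integers, and the
numbers $x+y\sqrt d$ with $x,y\ge1$ and $x^2-dy^2=\pm1$ are the positive powers
of a single one of them.
\end{itemize}

Here is the main result.

\begin{thm}\label{main}
If $x^2-dy^2=-1$ has a solution in integers, then $A_d$ is the set of all
positive integers. Otherwise $A_d$ is the set of all positive even integers, and
$\ell(n\sqrt d)$ is never odd.
\end{thm}

It extends to all real quadratic irrationals.

\begin{cor}\label{general}
Let $\alpha$ be a real quadratic irrational, and let $n_0$ be the least positive
integer such that $\omega=n_0\alpha$ is an algebraic integer. If $\Z[\omega]$
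contains a unit of norm $-1$, then $A(\alpha)$ is the set of all positive
integers. Otherwise $A(\alpha)$ is the set of all positive even integers, and
$\ell(n\alpha)$ is never odd.
\end{cor}

For even lengths, any congruence can be imposed on the multiplier.

\begin{thm}\label{progression}
Let $k\ge2$ be even, and let $b$ and $q\ge1$ be integers. There are infinitely
many positive integers $n\equiv b\pmod q$ such that $\ell(n\sqrt d)=k$.
\end{thm}

Both theorems follow from the next one, which reduces them to the lengths $1$
and $2$.

\begin{thm}\label{repeat}
Let $k$ be a positive multiple of $\ell(\sqrt D)$, and let $q\ge1$. There are
infinitely many positive integers $u\equiv1\pmod q$ such that
$\ell(u\sqrt D)=k$.
\end{thm}

Finally, we estimate how often a given length occurs. Put
\[
R_k(N)=\#\{1\le n\le N:\ \ell(n\sqrt d)=k\}.
\]

\begin{thm}\label{count}
Fix $d$ and $k$. There is a constant $C$ such that, for all large $N$,
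\[
R_k(N)\le N^{C/\log\log N}.
\]
If $k$ is even and $0<c<\log2$, then for all large $N$ we also have
\[
R_k(N)\ge\exp\bigl((\log N)^{c/\log\log\log N}\bigr).
\]
In particular, for even $k$, the function $R_k(N)$ grows faster than every power
of $\log N$. By contrast, $R_1(N)=O(\log N)$.
\end{thm}

Theorem~\ref{progression} is false for odd $k$ (see Remark~\ref{odd}), and we do
not know the answer to the following question.

\begin{quest}
Suppose that $\ell(n\sqrt d)$ is odd for some $n\equiv b\pmod q$. Does every
sufficiently large odd length occur in this progression?
\end{quest}

Section~\ref{matrices} computes the number that has a given pattern and a given
integer part. Section~\ref{proof} proves Theorem~\ref{repeat}.
Section~\ref{short} constructs the short periods from which we start, and deduces
Theorems~\ref{main} and~\ref{progression} and Corollary~\ref{general}.
Section~\ref{examples} gives examples, and Section~\ref{frequency} proves
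Theorem~\ref{count}.

\section{Matrices of palindromes}\label{matrices}

This section is classical, and we include the proofs for completeness. The
integers $D$ for which $\sqrt D$ has a given pattern are described in
\cite{perron,friesen}.

\subsection{Notation}

For a positive integer $a$ and a word $W=(a_1,\dots,a_t)$ of positive integers,
put
\[
M_a=\begin{pmatrix}a&1\\1&0\end{pmatrix},\qquad M_W=M_{a_1}\cdots M_{a_t}.
\]
The empty word has the identity matrix. Matrices act on real numbers by M\"obius
transformations, so that $M_a(z)=a+1/z$.

\begin{props}\label{basic}
Let $P=(a_1,\dots,a_{k-1})$ be a palindrome. Then
\[
M_P=\begin{pmatrix}m&r\\r&s\end{pmatrix},\qquad ms-r^2=(-1)^{k-1},
\]
with $r,s\ge0$ and $\prod a_i\le m\le\prod(a_i+1)$. In particular $m\ge1$, and no
letter of $P$ exceeds $m$.
\end{props}

\begin{proof}
Each $M_a$ is symmetric and has determinant $-1$. Transposition therefore
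reverses the word, which gives the first two assertions. In the expansion of the
upper left entry of the product, all terms are nonnegative and one of them is
$\prod a_i$. The upper bound holds because the largest row sum of a nonnegative
matrix is submultiplicative.
\end{proof}

From now on, $k$, $m$, $r$ and $s$ are attached to the palindrome $P$ in this
way.

\begin{prop}\label{formula}
Let $a\ge1$ be an integer, and put $x=am+r$. Then
\[
[a;\overline{P,2a}]=\frac{\sqrt{x^2-(-1)^k}}{m}
\qquad\text{and}\qquad \Tr(M_PM_{2a})=2x.
\]
If $a\ge m$, the shortest period of this continued fraction has length
exactly~$k$.
\end{prop}

\begin{proof}
Multiplying out gives
\[
M_aM_PM_a=\begin{pmatrix}z&x\\x&m\end{pmatrix},\qquad z=a^2m+2ar+s.
\]
Taking determinants, we find $zm=x^2-(-1)^k$. The number
$\theta=[a;\overline{P,2a}]$ satisfies $\theta=M_aM_P(a+\theta)$, and
$a+\theta=M_a(1/\theta)$. Hence
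\[
\theta=\frac{z+x\theta}{x+m\theta}.
\]
So $m\theta^2=z$, and the first formula follows since $\theta>0$. The diagonal
entries of $M_PM_{2a}$ are $2am+r$ and $r$, which gives the second.

If $a\ge m$, then $2a$ is larger than every letter of $P$. Its successive
occurrences in the expansion are then exactly $k$ places apart, so no shorter
period is possible.
\end{proof}

\begin{cor}\label{criterion}
Let $n,a\ge1$. We have $n\sqrt d=[a;\overline{P,2a}]$ if and only if
\[
(am+r)^2-d(nm)^2=(-1)^k.
\]
In particular, if $\ell(n\sqrt d)$ is odd, then $x^2-dy^2=-1$ has a solution with
$n\mid y$.
\end{cor}

\begin{proof}
The equivalence restates Proposition~\ref{formula}. For the last assertion, apply
it to the pattern with $\ell(n\sqrt d)-1$ letters.
\end{proof}

\begin{rem}
The field of a periodic continued fraction is thus controlled by asking that the
trace of its matrix solve a Pell equation. Mercat \cite{mercat} uses this
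principle to vary the length of a period while keeping its letters bounded. Here
we keep the length fixed and vary one letter, on which the trace depends
linearly.
\end{rem}

\section{Proof of Theorem~\ref{repeat}}\label{proof}

We first show that the last letter of a period can be enlarged without changing
the other letters or the field.

\begin{prop}\label{enlarge}
Suppose that $\sqrt D=[a_1;\overline{P,2a_1}]$, where the palindrome $P$ has
$k-1$ letters. Put $x_1=a_1m+r$ and $\eta=x_1+m\sqrt D$. Define positive integers
$x_j$ and $u_j$ by
\[
\eta^j=x_j+u_j\,m\sqrt D\qquad(j\ge1).
\]
Let $j\ge3$ be odd, and assume that $j\equiv1\pmod4$ if $k$ is odd. Then
$a_j=(x_j-r)/m$ is an integer, and
\[
u_j\sqrt D=[a_j;\overline{P,2a_j}],\qquad \ell(u_j\sqrt D)=k.
\]
\end{prop}

\begin{proof}
By Proposition~\ref{formula}, we have $x_1^2-Dm^2=(-1)^k$. As $j$ is odd, taking
the norm of $\eta^j$ gives
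\begin{equation}\label{norm}
x_j^2-Du_j^2m^2=(-1)^k.
\end{equation}
The binomial formula gives
\begin{equation}\label{binom}
x_j=\sum_{0\le2i\le j}\binom j{2i}x_1^{\,j-2i}(Dm^2)^i.
\end{equation}
Since $x_1^2\equiv(-1)^k\pmod m$ and $k(j-1)/2$ is even, we deduce that
\[
x_j\equiv x_1^{\,j}\equiv(-1)^{k(j-1)/2}x_1\equiv x_1\pmod m.
\]
So $a_j=a_1+(x_j-x_1)/m$ is an integer. The terms $i=0$ and $i=1$ of
\eqref{binom} show that $x_j-x_1>m^2$, whence $a_j>m$.

Now apply Proposition~\ref{formula} with $a=a_j$. By \eqref{norm}, the value of
$[a_j;\overline{P,2a_j}]$ is $u_j\sqrt D$, and since $a_j>m$ its shortest period
has length $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{repeat}]
Write the shortest period of $\sqrt D$ a total of $k/\ell(\sqrt D)$ times. This
gives a pattern $P$ of $\sqrt D$ with $k-1$ letters, to which we apply
Proposition~\ref{enlarge}.

The number $\eta$ is a unit of the ring $\mathcal O=\Z\oplus\Z\,m\sqrt D$. Let $g$
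be its order in the finite group $(\mathcal O/q\mathcal O)^\times$. If $j>1$ and
$j\equiv1\pmod{4g}$, then $\eta^j\equiv\eta\pmod{q\mathcal O}$. Comparing the
coefficients of $m\sqrt D$, we get $u_j\equiv u_1=1\pmod q$. The proposition
gives $\ell(u_j\sqrt D)=k$. Finally, the $u_j$ are distinct, because
$u_{j+1}=x_1u_j+x_j>u_j$.
\end{proof}

\begin{rem}
Applied to $D=n^2d$, Proposition~\ref{enlarge} shows that a given palindrome is a
pattern either of no multiple of $\sqrt d$ or of infinitely many.
\end{rem}

\section{Continued fractions of the form
\texorpdfstring{$[a;\overline{2a}]$ and $[a;\overline{c,2a}]$}{[a;2a] and [a;c,2a]}}
\label{short}

It remains to find multiples of $\sqrt d$ whose periods have length $1$ or $2$.
Those below are classical expansions of Richaud--Degert type. The divisor $e$
gives the freedom needed for Theorems~\ref{progression} and~\ref{count}.

\begin{lemma}\label{seeds}
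Let $X$ and $Y$ be positive integers.
\begin{enumerate}
\item If $X^2-dY^2=-1$, then $Y\sqrt d=[X;\overline{2X}]$.
\item If $X^2-dY^2=1$ and $e$ is a positive divisor of $Y$, then
\[
eX\sqrt d=[\,edY;\overline{2Y/e,\,2edY}\,].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We use Corollary~\ref{criterion}. In the first case $P$ is empty, so $m=1$ and
$r=0$, and the required equation is the hypothesis. In the second case
$P=(2Y/e)$, so $m=2Y/e$ and $r=1$. With $a=edY$ and $n=eX$, we get
\[
(am+r)+nm\sqrt d=(2dY^2+1)+2XY\sqrt d=(X+Y\sqrt d)^2,
\]
which has norm $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{progression}]
Choose a positive integer $e\equiv b\pmod q$, and a unit $\varepsilon>1$ of norm
$1$ in $\Z[\sqrt d]$. Some positive power $X+Y\sqrt d$ of $\varepsilon$ is
congruent to $1$ modulo $eq$. Then $e\mid Y$ and $X\equiv1\pmod q$. By
Lemma~\ref{seeds}, $\ell(eX\sqrt d)$ divides $2$, and therefore divides $k$.

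Theorem~\ref{repeat}, applied to $D=(eX)^2d$, gives infinitely many
$u\equiv1\pmod q$ such that $\ell(ueX\sqrt d)=k$. The integers $n=ueX$ are
congruent to $b$ modulo $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{progression}, the set $A_d$ contains every positive even integer.
If the negative Pell equation has no solution, Corollary~\ref{criterion} shows
that no odd length occurs. If $X^2-dY^2=-1$ with $X,Y\ge1$, then
$\ell(Y\sqrt d)=1$ by Lemma~\ref{seeds}. Theorem~\ref{repeat}, applied to
$D=Y^2d$, then shows that every $k\ge1$ belongs to $A_d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{general}]
Let $\Delta$ be the discriminant of the minimal polynomial of $\omega$. If
$\Delta$ is even, put $d=\Delta/4$, so that $\omega\in\Z\pm\sqrt d$. If $\Delta$
is odd, put $d=\Delta$, so that $2\omega\in\Z\pm\sqrt d$. In both cases
$(\ell(n\sqrt d))_{n\ge1}$ is a subsequence of $(\ell(n\alpha))_{n\ge1}$. Hence
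$A(\alpha)\supseteq A_d$, and $A(\alpha)$ contains all positive even integers.

Suppose that $\Z[\omega]$ contains a unit $\eta$ of norm $-1$. If $\Delta$ is
even, then $\eta\in\Z[\sqrt d]$. If $\Delta$ is odd, then
$\Z[\omega]/2\Z[\omega]$ is isomorphic to $\F_4$ or to $\F_2\times\F_2$, so
\[
\eta^3\in1+2\Z[\omega]\subset\Z[\sqrt d].
\]
In both cases $x^2-dy^2=-1$ is solvable, and Theorem~\ref{main} shows that
$A(\alpha)$ contains all positive integers.

Conversely, suppose that $\ell(\beta)$ is odd for some $\beta=n\alpha$. Write
$\beta=M(\beta_0)$, where $M\in GL_2(\Z)$ and $\beta_0$ is purely periodic with a
period $W$ of odd length. The matrix
\[
MM_WM^{-1}=\begin{pmatrix}*&*\\v&w\end{pmatrix}\in GL_2(\Z)
\]
has determinant $-1$, and it fixes $\beta$ and its conjugate $\beta'$. Its
eigenvalues are $v\beta+w$ and $v\beta'+w$, so $v\beta+w$ is an algebraic integer
of norm $-1$. In particular $vn\alpha$ is an algebraic integer. The integers $t$
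for which $t\alpha$ is an algebraic integer form the ideal $n_0\Z$. Therefore
$n_0\mid vn$, and $v\beta+w$ is a unit of norm $-1$ in $\Z[\omega]$.
\end{proof}

\begin{rem}\label{odd}
If $\ell(n\sqrt d)$ is odd, then $n^2$ divides a number $x^2+1$, by
Corollary~\ref{criterion}. So all prime factors of $n$ are congruent to $1$
modulo $4$, and odd lengths occur only for $n\equiv1\pmod4$. On the other hand,
if a length occurs once in an arithmetic progression, then Theorem~\ref{repeat}
shows that each of its multiples occurs infinitely often in that progression.
\end{rem}

\section{Examples}\label{examples}

For even $k$, the first exponent allowed in Proposition~\ref{enlarge} is $j=3$.
Since $Dm^2=x_1^2-1$, it gives
\begin{equation}\label{cube}
u_3=4x_1^2-1,\qquad x_3=4x_1^3-3x_1.
\end{equation}

\begin{ex}
Start from $\sqrt3=[1;\overline{1,2}]$. For $k=2,4,6$, the triples $(m,r,x_1)$ are
$(1,1,2)$, $(4,3,7)$ and $(15,11,26)$. Formula \eqref{cube} yields
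\begin{align*}
15\sqrt3&=[25;\overline{1,50}],\\
195\sqrt3&=[337;\overline{1,2,1,674}],\\
2703\sqrt3&=[4681;\overline{1,2,1,2,1,9362}].
\end{align*}
The equation $x^2-3y^2=-1$ is impossible modulo $3$, so $A_3=\{2,4,6,\dots\}$.
\end{ex}

\begin{ex}
Start from $\sqrt2=[1;\overline2]$ and take $k=3$. Then $P=(2,2)$, $m=5$, $r=2$ and
$\eta=7+5\sqrt2$. We have $\eta^5=275807+39005\cdot5\sqrt2$, which gives the third
expansion of the introduction. The exponent $3$ cannot be used here, because
$x_3=1393$ is not congruent to $r$ modulo $m$.
\end{ex}

\begin{ex}
Take $d=2$ and the progression $n\equiv3\pmod{10}$. The unit $19601+13860\sqrt2$
and the divisor $e=3$ give, by Lemma~\ref{seeds},
\[
58803\sqrt2=[83160;\overline{9240,166320}].
\]
Starting from this expansion, Theorem~\ref{repeat} produces every even length
with a multiplier whose last decimal digit is $3$.
\end{ex}

\section{Frequency of a given length}\label{frequency}

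Let $\tau(n)$ be the number of positive divisors of $n$. Fix a unit
$\varepsilon>1$ of norm $1$ in $\Z[\sqrt d]$, and write
$\varepsilon^J=X_J+Y_J\sqrt d$. The lower bound in Theorem~\ref{count} rests on
two lemmas.

\begin{lemma}\label{many}
For every even $k\ge2$ and every $J\ge1$, we have
\[
R_k\bigl(\varepsilon^{(2k+2)J}\bigr)\ge\tau(Y_J).
\]
\end{lemma}

\begin{proof}
Write $X=X_J$ and $Y=Y_J$. Let $e$ be a positive divisor of $Y$, and put $a=edY$
and $c=2Y/e$. By Lemma~\ref{seeds}, the word $P=(c,2a,c,\dots,2a,c)$ with $k-1$
letters is a pattern of $eX\sqrt d$. The matrix $M_cM_{2a}$ has determinant $1$
and trace
\[
2ac+2=4dY^2+2=\varepsilon^{2J}+\varepsilon^{-2J}.
\]
Apply Proposition~\ref{enlarge} to $D=(eX)^2d$ and $P$, with $j=3$. By
Proposition~\ref{formula},
\[
2x_1=\Tr\bigl((M_cM_{2a})^{k/2}\bigr)=\varepsilon^{kJ}+\varepsilon^{-kJ}.
\]
So \eqref{cube} gives $u_3=\varepsilon^{2kJ}+1+\varepsilon^{-2kJ}$, which does not
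depend on $e$. The $\tau(Y)$ integers $n=eXu_3$ are therefore distinct, and each
satisfies $\ell(n\sqrt d)=k$. Finally, $eX\le XY\le\varepsilon^{2J}/2$ and
$u_3\le2\varepsilon^{2kJ}$, so $n\le\varepsilon^{(2k+2)J}$.
\end{proof}

\begin{lemma}\label{divisors}
For every $J\ge1$, we have $\tau(Y_J)\ge2^{\tau(J)-12}$.
\end{lemma}

\begin{proof}
We use Carmichael's theorem \cite{carmichael}. Let $\lambda$ and $\mu$ be distinct
real numbers whose sum and product are nonzero coprime integers, and put
$U_i=(\lambda^i-\mu^i)/(\lambda-\mu)$. The theorem states that for each $i>12$,
some prime divides $U_i$ and none of $U_1,\dots,U_{i-1}$.

Take $\lambda=\varepsilon$ and $\mu=\varepsilon^{-1}$, so that $U_i=Y_i/Y_1$. If
$i\mid J$, then $U_i\mid U_J$. The divisors $i>12$ of $J$ thus give distinct prime
factors of $Y_J$, and there are at least $\tau(J)-12$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{count}]
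Let $k$ be even, and put $L=\log N/((2k+2)\log\varepsilon)$. Let $J$ be the
product of the first $t$ primes, where $t$ is as large as possible subject to
$J\le L$. By the prime number theorem,
\[
t\sim\frac{\log L}{\log\log L}\sim\frac{\log\log N}{\log\log\log N}.
\]
Hence
\[
\tau(J)=2^t=(\log N)^{(\log2+o(1))/\log\log\log N}.
\]
Lemmas~\ref{many} and~\ref{divisors} give $R_k(N)\ge2^{\tau(J)-12}$, and the lower
bound follows.

Now let $k$ be arbitrary, and suppose that $n\le N$ and $\ell(n\sqrt d)=k$. The
number $n\sqrt d$ has a pattern with $k-1$ letters, each at most $2N\sqrt d$. By
Properties~\ref{basic}, we have $m\le(3N\sqrt d)^{k-1}$. By
Corollary~\ref{criterion}, $n$ divides the integer $y=nm$, which satisfies
\[
y\le Z:=(3N\sqrt d)^k\qquad\text{and}\qquad x^2-dy^2=\pm1\ \text{ for some }x\ge1.
\]
There are $O(\log Z)$ such integers $y$. Each has at most $Z^{O(1/\log\log Z)}$
divisors, by the usual bound for the divisor function
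\cite[Theorem~317]{hw}. This proves the upper bound.

If $k=1$, then $m=1$ and $n=y$, so $R_1(N)=O(\log N)$.
\end{proof}

\end{document}
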